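\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Locating a hidden obstacle via the time domain enclosure method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown sound-hard obstacle lies behind a known one. One wave is generated in a small ball and recorded there for a finite time. We prove the following.

(i) If the known obstacle is convex, explicit formulae recover points on the surface of the hidden obstacle, together with the normals there. If the hidden obstacle is convex too, all first reflection points are recovered.

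(ii) For arbitrary $C^2$ obstacles, the logarithm of the echo from each direction of first arrival is $-2\tau\ell-c\tau^{1/3}+o(\tau^{1/3})$ in the Laplace variable $\tau$. Here $\ell$ is the length of the shortest paths to the hidden obstacle, and $c$ is an explicit integral of their curvature. The second term is what makes (i) possible.

(iii) The observation time, the remainder and the $C^2$ assumption on the known obstacle are all optimal.

\noindent AMS: 35R30, 35L05, 35B40, 78A45
\end{abstract}

\section{Introduction}

The aim of this paper is to find where an obstacle is when a known impenetrable body blocks the view of it. We work in the setting of Ikehata \cite{I}, who showed how to decide whether such an obstacle exists.

Let $D_0$ and $D$ be bounded open subsets of $\R^3$ with $C^2$ boundaries, and let $B$ be the open ball with center $p$ and radius $\eta$. The closures of these three sets are mutually disjoint, and $D$ may be empty. Put
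\[
\Sigma=\partial D_0,\qquad \Omega=\R^3\setminus\overline{D_0},\qquad \Omega_D=\Omega\setminus\overline D,
\]
and assume that $\Omega$ is connected. The unit normal $\nu$ points out of the obstacles. Let $u$ be the weak solution of
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }\Omega_D\times\,]0,T[,\\
u(\cdot,0)=0,\quad \partial_tu(\cdot,0)=f&\text{in }\Omega_D,\\
\partial_\nu u=0&\text{on }(\Sigma\cup\partial D)\times\,]0,T[.
\end{cases}
\end{equation}
Throughout, $f\in L^2(\R^3)$ vanishes outside $B$ and satisfies $f(x)\ge c(\eta-|x-p|)^{m_0}$ in $B$ for some $c>0$ and $m_0\ge0$. This covers the source used in \cite{I}.

\medskip\noindent{\bf Problem.} Suppose that $D_0$ is known. Find points of $\partial D$ from the values of the single wave $u$ on $B\times\,]0,T[$.

\medskip\noindent{\bf Definition 1.1.} Let $w=\int_0^Te^{-\tau t}u\,dt$, and let $v\in H^1(\Omega)$ solve $(\tau^2-\Delta)v=f$ in $\Omega$ with $\partial_\nu v=0$ on $\Sigma$. For $\omega\in S^2$, let $B_\omega$ be the ball with center $p+\eta\omega/2$ and radius $\eta/2$. Set
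\[
I_B(\tau;T)=\int_Bf(w-v)\,dx,\qquad I_\omega(\tau;T)=\int_{B_\omega}(w-v)\,dx .
\]
Both indicator functions are computed from the data and $D_0$. Set also
\[
J(\tau;D)=\int_D(|\nabla v|^2+\tau^2v^2)\,dx .
\]

It is proved in \cite{I} that $e^{\tau T}I_B\to0$ if $D=\emptyset$, and that $e^{\tau T}I_B\to\infty$ whenever $e^{\tau T}J\to\infty$. The last condition is verified there for $T>2C\dist(D,B)$ in two cases.
\begin{itemize}
\item[(a)] There is an open ball containing $\overline{D_0}$ whose closure misses $B\cup D$. Here $C=\sqrt2\sqrt{(\pi/4)^2+1}$.
\item[(b)] $D_0$ is convex and $\nu_x\cdot\nu_y\ge\alpha$ for all $x\in D$, $y\in B$, where $-1<\alpha\le0$ and $\nu_x$ is the normal at the point of $\Sigma$ nearest to $x$. Here $C=\sqrt2/(1+\alpha)$.
\end{itemize}
This yields a lower bound for $\dist(D,B)$. A cruder sufficient time is given for general $D_0$. The least time and the location of $D$ are left open.

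For a visible obstacle, the enclosure method finds the distance and the first reflection points \cite{I2,I3}. Testing a direction with a smaller tangent ball, as $I_\omega$ does, is an idea from that work. For the role of shortest lengths in layered media see \cite{KK}, and for the recovery of the visible part of a polygon from diffracted waves see \cite{BCLX}.

A hidden obstacle poses a different difficulty. A ray which creeps along $\Sigma$ may leave it at any moment, so the travel time and the direction of the echo leave a whole curve of possible reflection points. We remove this ambiguity by measuring how much the wave was attenuated while creeping.

Let $d_B(x)$ be the infimum of the lengths of paths in $\overline\Omega$ from $\overline B$ to $x$. For $D\ne\emptyset$ put $\ell=\min_{\overline D}d_B$. Let $\G$ be the set of unit speed paths $\gamma:[0,\ell]\to\overline\Omega$ from $\overline B$ to $\overline D$, which we call shortest paths. Their end points form the set $\Lambda\subset\partial D$ of {\it first reflection points}. Shortest paths are of class $C^{1,1}$, and we define
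\[
K(\gamma)=\int_0^\ell|\gamma''(s)|^{2/3}ds,\qquad \K=\min_{\G}K,\qquad \G_\omega=\{\gamma\in\G:\gamma'(0)=\omega\}.
\]
If $\G_\omega\ne\emptyset$, we put
\[
\K_\omega=\tfrac12\min\{K(\gamma)+K(\tilde\gamma):\gamma\in\G,\ \tilde\gamma\in\G_\omega,\ \gamma(\ell)=\tilde\gamma(\ell)\}.
\]
The minima exist by Lemma \ref{paths}. Finally, let $-a$ be the first zero of the derivative of the Airy function, and let $\mu=2^{-1/3}a=0.8086\ldots$.

\begin{theorem}\label{law}
Let $D\ne\emptyset$.

{\rm(i)} If $T>2\ell$, then $I_B>0$ for large $\tau$, and as $\tau\to\infty$
\begin{equation}\label{lawB}
\log I_B(\tau;T)=-2\tau\ell-2\mu\K\,\tau^{1/3}+o(\tau^{1/3}).
\end{equation}

{\rm(ii)} Let $T>2\ell$ and $\omega\in S^2$. If $\G_\omega=\emptyset$, then $I_\omega=O(e^{-(2\ell+c)\tau})$ for some $c>0$. Otherwise $I_\omega>0$ for large $\tau$, and
\begin{equation}\label{lawomega}
\log I_\omega(\tau;T)=-2\tau\ell-2\mu\K_\omega\tau^{1/3}+o(\tau^{1/3}).
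\end{equation}

{\rm(iii)} If $T\le2\ell$, the data on $B\times\,]0,T[$ are the same as for $D=\emptyset$.
\end{theorem}

Neither obstacle has to be convex or connected, and there may be infinitely many shortest paths. The data give $\ell$ and the set $\Theta=\{\omega:\G_\omega\ne\emptyset\}$, and then
\[
\K_\omega=-\lim_{\tau\to\infty}\frac{\log I_\omega(\tau;T)+2\tau\ell}{2\mu\tau^{1/3}},\qquad\omega\in\Theta .
\]

Now let $D_0$ be convex. For $\omega\in\Theta$ and $k\ge0$ we define a unit speed curve $c_{\omega,k}$ which starts at $p+\eta\omega$ with velocity $\omega$. If $k=0$, it is straight. If $k>0$, it runs straight until it touches $\Sigma$, follows the geodesic of $\Sigma$ until $\int|c_{\omega,k}''|^{2/3}ds$ reaches $k$, and then leaves along the tangent line. This curve, when it exists, depends only on $D_0$, $B$, $\omega$ and $k$. The next theorem is our solution of the Problem.

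\begin{theorem}\label{locate}
Let $D_0$ be convex, $D\ne\emptyset$ and $T>2\ell$. For every $\omega\in\Theta$ the curve $c_{\omega,\K_\omega}$ exists, and
\[
x(\omega):=c_{\omega,\K_\omega}(\ell)\in\Lambda\subset\partial D,\qquad \nu(x(\omega))=-c_{\omega,\K_\omega}'(\ell).
\]
Every point of $\Lambda$ equals $c_{\omega,k}(\ell)$ for some $\omega\in\Theta$ and $k\ge\K_\omega$. If $D$ is convex, then $\Lambda=\{x(\omega):\omega\in\Theta\}$.
\end{theorem}

There is no restriction on the position of $D$; it may lie just behind $D_0$. We do not claim a formula for a point of $\partial D$ when $D_0$ is not convex, since a ray can then choose between several creeping arcs. For nonconvex $D$ we recover one point for each $\omega\in\Theta$, which need not exhaust $\Lambda$.

Theorem \ref{law} also settles the question of the least time, and it gives the best constants in cases (a) and (b).

\begin{corollary}\label{cor}
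Both $e^{\tau T}I_B$ and $e^{\tau T}J$ tend to $\infty$ if $D\ne\emptyset$ and $T>2\ell$, and both tend to $0$ otherwise. Moreover,
\[
\dist(D,B)\le\ell\le C\dist(D,B),
\]
with $C=\pi/2$ in case {\rm(a)} and $C=\sqrt{2/(1+\alpha)}$ in case {\rm(b)}. Neither constant can be lowered.
\end{corollary}

One might hope for a smaller remainder in \eqref{lawB} when the obstacles are smooth, or for the same formula when $\Sigma$ only has bounded curvature. Both fail.

\begin{theorem}\label{sharp}
Let $p=(0,0,2)$ and $\eta=1/2$, and fix $f$ as above.

{\rm(i)} Let $D_0$ be the unit ball, and let $\varepsilon(\tau)>0$ tend to $0$. There is a $C^\infty$ obstacle $D$, with exactly one shortest path, for which the remainder in \eqref{lawB} is not $O(\varepsilon(\tau)\tau^{1/3})$.

{\rm(ii)} There are a convex $D_0$ with $C^{1,1}$ boundary and a $C^\infty$ obstacle $D$, with exactly one shortest path, for which \eqref{lawB} is false.
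\end{theorem}

The first term of \eqref{lawB} is of Varadhan type \cite{V}, and results of this type hold in great generality \cite{N,HR}. The form of the second term is known from the theory of creeping rays \cite{LK}. Its counterpart for heat kernels outside a smooth convex body goes back to Buslaev \cite{Bu}. The closest rigorous results are those of Ikeda and Kusuoka \cite{IK} and Hsu \cite{Hs}. Hsu obtains a finer expansion of the Neumann heat kernel outside a smooth strictly convex body, for two boundary points joined by a unique shortest geodesic. We do not use these results. Our upper bound uses Agmon's method \cite{A} with a metric modified in a boundary layer. Our lower bound integrates $\log v$ along the path, as in the Harnack inequality of Li and Yau \cite{LY}, but with a moving density in place of a moving point.

Sections 2, 3 and 4 prove Theorems \ref{law}, \ref{locate} and \ref{sharp}, respectively. The Appendix contains the proofs of Lemma \ref{paths} and Corollary \ref{cor}.

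\section{Proof of Theorem \ref{law}}

We write $h=\tau^{-2/3}$, so that $\tau h=\tau^{1/3}$ and $h^{-2}=\tau^2h$. The parameter $\tau$ is large, and constants do not depend on it. The ball with center $x$ and radius $r$ is $B(x,r)$.

\subsection{Reduction to a boundary integral}

Let $(S,g)$ be either $(B,f)$ or $(B_\omega,1_{B_\omega})$. Put
\[
\E_U(\phi,\phi')=\int_U(\nabla\phi\cdot\nabla\phi'+\tau^2\phi\phi')\,dx ,
\]
and define $w_g\in H^1(\Omega_D)$ by $\E_{\Omega_D}(w_g,\phi)=\int g\phi\,dx$ for all $\phi\in H^1(\Omega_D)$. Testing with negative parts shows that $w_g\ge0$ and $v\ge0$.

\begin{lemma}\label{reduce}
We have
\begin{align}
\int g(w-v)\,dx&=\int_{\partial D}w_g\,\partial_\nu v\,dS+O(\tau^{-1}e^{-\tau T}),\label{bdry}\\
I_B(\tau;T)&\ge J(\tau;D)+O(\tau^{-1}e^{-\tau T}).\label{IJ}
\end{align}
\end{lemma}

\begin{proof}
Let $L$ be the nonnegative Neumann Laplacian of $\Omega_D$. Then $u(t)=L^{-1/2}\sin(tL^{1/2})f$, so $\|u(t)\|_2\le t\|f\|_2$ and $w_f=\int_0^\infty e^{-\tau t}u\,dt$. Hence $\|w-w_f\|_2=O(\tau^{-1}e^{-\tau T})$.

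By symmetry, $\int gw_f=\int fw_g$. By Green's formula,
\[
\int gv=\E_{\Omega_D}(w_g,v)=\int fw_g-\int_{\partial D}w_g\,\partial_\nu v\,dS .
\]
This gives \eqref{bdry}. Expanding the square, we find $\E_{\Omega_D}(w_f-v,w_f-v)=\int f(w_f-v)-J$. This gives \eqref{IJ}, which is also contained in \cite[Proposition 2.1]{I}. No regularity of $\Sigma$ was used.
\end{proof}

We can now prove (iii). For $\phi\in L^2(B)$, let $u^\phi$ and $u_0^\phi$ be the waves with initial velocity $\phi$ in $\Omega_D$ and in $\Omega$. Since $|\nabla d_B|\le1$, the energy inequality shows that $u_0^\phi(t)$ vanishes where $d_B>t$. For $t<\ell$ it therefore vanishes near $\overline D$ and coincides with $u^\phi(t)$. The double angle formula for the sine gives
\[
\int u^f(2t)\phi\,dx=2\int u^f(t)\,\partial_tu^\phi(t)\,dx,
\]
and the same holds for $u_0$. Thus $u^f=u_0^f$ on $B\times\,]0,2\ell[$.

\subsection{Some lemmas on paths and positive solutions}

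Let $\varrho$ be the signed distance to $\Sigma$, positive in $\Omega$. Fix $r_0>0$ such that $\varrho$ is $C^2$ on $\{|\varrho|<2r_0\}$ (see \cite[Lemma 14.16]{GT}) and $\varrho>3r_0$ on $B\cup D$. Fix a $C^1$ vector field $N$, supported in this collar, with $|N|\le1$ and with $N=\nabla\varrho$ where $|\varrho|\le r_0$. For $\gamma\in\G$ put
\[
Z=\{s:\gamma(s)\in\Sigma\},\qquad q(s)=\gamma'(s)\cdot DN(\gamma(s))\gamma'(s).
\]

\begin{lemma}\label{paths}
{\rm(i)} Each $\gamma\in\G$ is $C^{1,1}$. We have $\gamma''=-q1_ZN(\gamma)$ a.e., and $q\ge0$ a.e. on $Z$. Moreover, $\gamma(0)=p+\eta\gamma'(0)$ and $\gamma'(\ell)=-\nu(\gamma(\ell))$.

{\rm(ii)} The integral of $q$ over $[0,\ell]\setminus Z$ is zero. Also, $\gamma''=0$ a.e. outside the open set $Z^+=\{q>0\}\cap\operatorname{int}Z$.

{\rm(iii)} The set $\G$ is compact in $C^1$, and $K$ is continuous on it.

{\rm(iv)} There is a continuous function $\kappa\ge0$ on $\Sigma$ such that, for every $\gamma\in\G$, we have $\kappa(\gamma(s))=q(s)$ for a.e. $s\in Z$.
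\end{lemma}

Part (i) is classical; see \cite{ABB}. The whole lemma is proved in the Appendix. Part (iv) will allow one weight to serve all shortest paths at once.

If $\Delta z=\tau^2z$ near $\overline{B(x,r)}$ and $t=\tau r$, the expansion in spherical harmonics gives
\begin{equation}\label{mean}
\begin{split}
\frac1{4\pi}\int_{S^2}z(x+r\theta)\,d\theta&=\frac{\sinh t}{t}\,z(x),\\
\frac1{4\pi}\int_{S^2}z(x+r\theta)\,\theta\,d\theta&=\frac{\sinh t}{t}\Big(\coth t-\frac1t\Big)\frac{\nabla z(x)}\tau .
\end{split}
\end{equation}
Since $(\coth t-1/t)^{-1}\le1+C/t$ for all $t>0$, a nonnegative solution satisfies
\begin{equation}\label{grad}
|\nabla z(x)|\le(\tau+C/r)\,z(x).
\end{equation}

Recall also that $a$ is the lowest Neumann eigenvalue of $-d^2/dt^2+t$ on $]0,\infty[$. By scaling, for $k>0$,
\begin{equation}\label{airy}
\inf\Big\{\int_0^\infty\big(\tfrac12A'^2+ktA^2\big)dt:\ \int_0^\infty A^2dt=1\Big\}=\mu k^{2/3}.
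\end{equation}

\subsection{The upper estimate}

Fix $\epsilon>0$ and put $m(k)=(\mu k^{2/3}-\epsilon)_+$. The lowest Neumann eigenvalue of $-d^2/dt^2+t$ on $]0,M[$ tends to $a$ as $M\to\infty$, because functions of bounded energy cannot lose mass at infinity. Also, $m$ vanishes near $k=0$. So we can fix $M$ such that, for $0\le k\le\max\kappa$ and $A\in H^1(0,M)$,
\begin{equation}\label{oneD}
m(k)\le kM,\qquad\int_0^MA'^2dt\ge\int_0^M2\,(m(k)-kt)A^2dt .
\end{equation}

Extend $\kappa$ to the collar, constant along normals. Define on $\overline\Omega$ the bounded function
\[
W=2\,\big(m(\kappa)-\kappa\varrho/h\big)\quad\text{if }\varrho<Mh,\qquad W=0\quad\text{otherwise}.
\]
Normal coordinates have Jacobian $1+O(h)$ in the layer $\{\varrho<Mh\}$. Applying \eqref{oneD} on each normal with $t=\varrho/h$, we obtain
\begin{equation}\label{layer}
\int_U|\nabla\phi|^2dx\ge\tau^2\int_U(hW-C_1h^2)\phi^2dx,\qquad\phi\in H^1(U),
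\end{equation}
for $U=\Omega$ and for $U=\Omega_D$. Put $n=1+hW/2-C_2h^2$, with $C_2$ so large that $n^2\le1+hW-(C_1+1)h^2$. Define
\[
\Phi_S(x)=\min\Big\{\ell+1,\ \inf_\sigma\int_\sigma n\,ds\Big\},
\]
where $\sigma$ runs over the paths in $\overline\Omega$ from $\overline S$ to $x$. Then $\Phi_S=0$ on $S$. Since $n$ is continuous off one surface, $|\nabla\Phi_S|\le n$ a.e. Moreover,
\begin{equation}\label{crude}
\Phi_S\ge\Phi_B\ge(1-Ch)\min\{d_B,\ell+1\}.
\end{equation}

\begin{lemma}\label{agmon}
In a fixed neighborhood of $\overline D$ we have $v\le C\tau^{3/2}e^{-\tau\Phi_B}$. For every measurable $E\subset\partial D$,
\begin{equation}\label{upper}
\int_Ew_g|\partial_\nu v|\,dS\le C\tau^{5/2}\exp\Big(-\tau\inf_E(\Phi_B+\Phi_S)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=e^{\tau\Phi_S}w_g$. Testing the equation of $w_g$ with $e^{2\tau\Phi_S}w_g$ gives
\[
\int_{\Omega_D}\big(|\nabla\phi|^2+\tau^2(1-|\nabla\Phi_S|^2)\phi^2\big)dx=\int g\phi\,dx .
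\]
By \eqref{layer}, the left-hand side is at least $\tau^2h^2\|\phi\|_2^2$. Hence $\|\phi\|_2\le C\tau^{-2/3}$. Since $|\nabla\Phi_S|^2\le1+Ch$, the same identity gives $\|\nabla\phi\|_2\le C$. The trace theorem then yields $\|\phi\|_{L^2(\partial D)}\le C$.

In the same way, $\|e^{\tau\Phi_B}v\|_{L^2(\Omega)}\le C$. Near $\overline D$ the function $v$ is subharmonic, and averaging over balls of radius $1/\tau$ gives the pointwise bound. Finally, $|\nabla v|\le C\tau v$ there by \eqref{grad}, and \eqref{upper} follows.
\end{proof}

\begin{lemma}\label{optical}
Let $\tau=\tau_j\to\infty$. Let $\sigma_j$ be paths in $\overline\Omega$ from $\overline B$ to $\overline D$ with $\int_{\sigma_j}n\,ds\le\ell+O(h)$, parametrized on $[0,\ell]$ with constant speed. Then a subsequence converges uniformly to some $\gamma\in\G$, and along it
\[
\liminf\frac1h\Big(\int_{\sigma_j}n\,ds-\ell\Big)\ge\mu K(\gamma)-\epsilon\ell .
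\]
\end{lemma}

\begin{proof}
The length $L_j$ of $\sigma_j$ is $\ell+O(h)$, so $|\sigma_j'|=1+O(h)$. A subsequence converges uniformly to some $\gamma\in\G$. The derivatives converge weakly in $L^2$ and their norms converge, so they converge strongly. Therefore $q_j=\sigma_j'\cdot DN(\sigma_j)\sigma_j'$ tends to $q$ in $L^1$.

We push $\sigma_j$ toward $\Sigma$. Put
\[
t_j=\min\{\varrho(\sigma_j)/h,M\},\qquad\tilde\sigma_j=\sigma_j-ht_jN(\sigma_j).
\]
The path $\tilde\sigma_j$ lies in $\overline\Omega$ and has the same ends as $\sigma_j$, so its length is at least $\ell$. Let $y_j=\sigma_j'-ht_jDN(\sigma_j)\sigma_j'$. Almost everywhere on $\{t_j=M\}$ we have $\tilde\sigma_j'=y_j$. On $\{t_j<M\}$ we have $ht_j'=N\cdot\sigma_j'$ and $N\cdot DN\sigma_j'=0$, so $\tilde\sigma_j'$ is the orthogonal projection of $y_j$ onto $N^\perp$. In both cases
\[
|\tilde\sigma_j'|\le|y_j|\le|\sigma_j'|-ht_jq_j+O(h^2).
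\]
Integrating, we get $L_j\ge\ell+h\int t_jq_j\,ds-O(h^2)$. Hence
\[
\frac1h\Big(\int_{\sigma_j}n\,ds-\ell\Big)\ge\int_0^\ell\big(t_jq+\tfrac12W(\sigma_j)\big)ds-o(1).
\]

The integrand is bounded. For $s\notin Z$ it equals $Mq(s)$ for large $j$, and this has integral zero by Lemma \ref{paths}(ii). For a.e. $s\in Z$ we have $\kappa(\sigma_j(s))\to\kappa(\gamma(s))=q(s)$. If $t_j<M$, the integrand is
\[
m(\kappa(\sigma_j))+t_j\big(q-\kappa(\sigma_j)\big)=m(q)+o(1).
\]
If $t_j=M$, it is $Mq\ge m(q)$. By Fatou's lemma, the lower limit is at least $\int_Zm(q)\,ds\ge\mu K(\gamma)-\epsilon\ell$.
\end{proof}

\subsection{The lower estimate}

\begin{proposition}\label{lower}
Let $z=v$ and $\gamma\in\G$, or let $z=w_g$ and $\gamma\in\G$ with $\gamma(0)\in\overline S$. Then, uniformly for $x$ in the closure of the domain of $z$ with $|x-\gamma(\ell)|\le1/\tau$,
\[
z(x)\ge\exp\big(-\tau\ell-\mu K(\gamma)\tau^{1/3}-o(\tau^{1/3})\big).
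\]
It suffices that $\Sigma$ be $C^2$ near $\gamma$.
\end{proposition}

\begin{proof}
Put $\psi=-\log(z+e^{-\tau^2})$. Let $\phi$ be a $C^1$ function with compact support in $\overline\Omega\setminus\overline D$. Testing the equation of $z$ with $\phi^2e^\psi$ gives
\begin{equation}\label{picone}
\|\phi\nabla\psi+\nabla\phi\|_2^2\le\tau^2\|\phi\|_2^2+\|\nabla\phi\|_2^2 .
\end{equation}
Fix $\epsilon\in\,]0,1[$, and put $R=\epsilon^{-1/2}$ and $\delta=\tau^{-1/2}$. Note that $h\ll\delta$. Below, $C_0$ is an absolute constant, while other constants may depend on $\epsilon$.

\smallskip{\it Step 1. Moving densities.}
Fix a small $s_0>0$. By Lemma \ref{paths}(ii), we can divide $[s_0,\ell]$ into finitely many intervals, called creeping and free, with the following properties.
\begin{itemize}
\item The integral of $|\gamma''|$ over the free intervals is at most $\epsilon/R$.
\item Each creeping interval lies in $Z^+$, and $\max q\le(1+\epsilon)\min q$ on it. Near the corresponding arc, $\Omega=\{x_3>G(\bar x)\}$ in suitable orthonormal coordinates $x=(\bar x,x_3)$, with $G\in C^2$ and $|\nabla G|\le\epsilon$.
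\item Each interior division point is an end of a creeping interval.
\end{itemize}
On each interval we define a map $X(s,\xi)$ and a profile $\varphi(\xi)$ with $\int\varphi^2d\xi=1$.

On a free interval, let
\[
X=\gamma(s)+2RhN(\gamma(s))+h\xi,\qquad\xi\in\R^3 .
\]
Take $\varphi\in C_0^\infty(\{|\xi|<R\})$ with $\|\nabla\varphi\|_2^2\le C_0\epsilon$. Then $\varrho(X)\ge Rh$ on the support of $\varphi$.

On a creeping interval, let
\[
X=\big(\bar\gamma(s)+h\bar\xi,\ G(\bar\gamma(s)+h\bar\xi)+h\xi_3\big),\qquad\bar\xi\in\R^2,\ \xi_3>0 ,
\]
and $\varphi=\varphi_0(\bar\xi)A(\xi_3)$. Here $\varphi_0\in C_0^\infty(\R^2)$ and $A\in C_0^\infty([0,\infty[)$ are normalized in $L^2$, $\|\nabla\varphi_0\|_2^2\le C_0\epsilon$, and $A$ attains the infimum \eqref{airy} for $k=\max q$ up to a factor $1+\epsilon$. Then $\varrho(X)\ge h\xi_3/2$.

In both cases $X(s,\cdot)$ has Jacobian $h^3$. On the support of $\varphi$, both $X-\gamma$ and $\partial_sX-\gamma'$ are $O(h)$. For $s\le\ell-\delta$ the points $X$ lie outside $\overline B\cup\overline D$. Define
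\[
F(s)=\int\psi(X)\varphi^2d\xi,\qquad Y(s)=\int(X-\gamma)\varphi^2d\xi,\qquad H(s)=F-\tau s-\tau\gamma'\cdot Y .
\]

\smallskip{\it Step 2. Growth of $H$ on one interval.}
Put $b=\partial_sX$ and $V=(D_\xi X)^{-T}\nabla\varphi$. The vector $(D_\xi X)^{-1}b$ does not depend on $\xi$, and in the creeping case it equals $h^{-1}(\bar\gamma',0)$. Hence $\int\varphi\,b\cdot V\,d\xi=0$, and
\[
F'=\int\varphi b\cdot\big(\varphi\nabla\psi(X)+V\big)\,d\xi .
\]
We apply \eqref{picone} to the function $\phi$ given by $\phi(X(s,\xi))=h^{-3/2}\varphi(\xi)$. This gives
\[
F'\le\frac\tau2\int|b|^2\varphi^2d\xi+\frac{\tau^2+\|V\|_2^2}{2\tau}.
\]
Since $|b|^2=1+2\gamma'\cdot(b-\gamma')+O(h^2)$, it follows that
\[
H'\le-\tau\gamma''\cdot Y+\frac{\|V\|_2^2}{2\tau}+O(\tau h^2)\qquad\text{a.e.}
\]

On a free interval, $|Y|\le3Rh$ and $V=\nabla\varphi/h$. Therefore
\begin{equation}\label{free}
H'\le\tau^{1/3}\big(3R|\gamma''|+C_0\epsilon\big)+o(1).
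\end{equation}
On a creeping interval, $\gamma''=-q\nu$ and $\nu\cdot(X-\gamma)\le h\xi_3+O(h^2)$. Also $|V|\le(1+\epsilon)|\nabla\varphi|/h$. By the choice of $A$,
\begin{equation}\label{creep}
H'\le\tau^{1/3}\big((1+\epsilon)^4\mu|\gamma''|^{2/3}+2C_0\epsilon\big)+o(1).
\end{equation}

\smallskip{\it Step 3. Passing a division point.}
Let $s$ be an interior division point, and let the subscripts $-$ and $+$ refer to the intervals before and after it. Put $x=X_-(s-\delta,\xi)$, $x'=X_+(s,\xi')$ and $r=\tau^{-3/4}$. Then $|x-x'|\le2\delta$, and both points are close to $\Sigma$.

Join them by the polygon with vertices $x$, $x+rN(x)$, $x'+rN(x')$, $x'$. Since $\varrho$ is $C^2$, we have $\varrho\ge r-C\delta^2\ge r/2$ on the middle side. By \eqref{grad}, $|\nabla\psi|\le\tau+C/\varrho$ along the polygon. Hence
\[
\psi(x')-\psi(x)\le\tau|x'-x|+C\tau^{1/4}+C\log\Big(1+\frac r{\varrho(x)}\Big)+C\log\Big(1+\frac r{\varrho(x')}\Big).
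\]
The logarithms have bounded averages with respect to $\varphi_\mp^2$, by the lower bounds for $\varrho(X)$ in Step 1.

For a unit vector $e$, any vector $y$ and any $t>0$,
\begin{equation}\label{norm}
|te+y|\le t+e\cdot y+|y|^2/(2t).
\end{equation}
We use this with $t=\delta$, $e=\gamma'(s)$ and
\[
y=x'-x-\delta e=(x'-\gamma(s))-(x-\gamma(s-\delta))+O(\delta^2).
\]
Note that $\tau h^2/\delta=\tau^{1/6}$ and $\gamma'(s)-\gamma'(s-\delta)=O(\delta)$. Averaging over $\xi$ and $\xi'$, we obtain
\begin{equation}\label{junction}
H_+(s)\le H_-(s-\delta)+O(\tau^{1/4}).
\end{equation}

\smallskip{\it Step 4. The two ends.}
Choose $r_1$ with $\overline{B(\gamma(0),2r_1)}\subset\Omega_D$, and let $s_0=r_1/8$. For $|x-\gamma(0)|\le r_1/4$, the Dirichlet Green function of $\tau^2-\Delta$ in $B(x,r_1)$ with pole $x$ is
\[
\frac{\sinh\tau(r_1-|x-y|)}{4\pi|x-y|\sinh\tau r_1}.
\]
It is at least $ce^{-\tau|x-y|}$ for $|x-y|\le r_1/2$. The source of $z$ is nonnegative, and its integral over $B(\gamma(0),1/\tau)$ is at least $c\tau^{-m_0-3}$. Since $z\ge0$, we get $\psi(x)\le\tau|x-\gamma(0)|+C\log\tau$. With \eqref{norm}, this gives $H(s_0)\le C\log\tau$.

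At the other end, let $x^*=\gamma(\ell-1/\tau)$ and $x=X(\ell-\delta,\xi)$. Since $\gamma$ arrives along the normal and $h\ll\delta$, the point $(1-t)x^*+tx$ has distance at least $(1/\tau+t\delta)/2$ from $D$. So \eqref{grad} gives $\psi(x^*)\le\psi(x)+\tau|x-\gamma(\ell)|+C\log\tau$. With \eqref{norm} we obtain
\[
\psi(x^*)\le\tau\ell+H(\ell-\delta)+O(\tau^{1/6}).
\]

Now add \eqref{free}, \eqref{creep} and \eqref{junction} over all intervals. The result is
\[
\psi(x^*)\le\tau\ell+\tau^{1/3}\big((1+\epsilon)^4\mu K(\gamma)+3\epsilon+2C_0\ell\epsilon\big)+O(\tau^{1/4}).
\]
Since $\epsilon$ is arbitrary, this proves the claim at $x^*$.

Finally, Harnack's inequality \cite[Theorem 8.20]{GT}, applied at the scale $1/\tau$, gives $z(x)\ge cz(x^*)$ for $|x-\gamma(\ell)|\le1/\tau$. For $z=w_g$ it holds up to $\partial D$, by flattening the boundary and reflecting evenly.
\end{proof}

To use \eqref{bdry} we must exclude cancellation in the integral.

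\begin{lemma}\label{sign}
There is a neighborhood $E$ of $\Lambda$ in $\partial D$ such that $\partial_\nu v\ge\tau v/2$ on $E$ for all large $\tau$.
\end{lemma}

\begin{proof}
By compactness it is enough to work near one point $x_0\in\Lambda$. Put $e=\nu(x_0)$. Take $r\in\,]0,1[$ so small that $B(x_0,4r)$ lies in $\Omega\setminus\overline B$ and in the neighborhood of Lemma \ref{agmon}. In $B(x_0,2r)$ we have $d_B\ge\ell-\dist(\cdot,D)$.

For a unit vector $\theta\ne e$, the ball $B(x_0+r\theta,r)$ meets $D$. So there is $c\in\,]0,r[$ such that
\[
\dist(x_0+r\theta,D)\le r-3c\qquad\text{whenever }|\theta-e|\ge1/4 .
\]
We may also assume that $|\nu-e|\le1/8$ on $\partial D\cap B(x_0,c)$.

Let $x\in\partial D\cap B(x_0,c)$. For $|\theta-e|\ge1/4$, Lemma \ref{agmon} and \eqref{crude} give
\[
v(x+r\theta)\le e^{-\tau(\ell-r+2c-o(1))}.
\]
On the other hand, $v(x)\ge e^{-\tau(\ell+c+o(1))}$ by Proposition \ref{lower} and \eqref{grad}. So by \eqref{mean},
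\[
\int_{S^2}v(x+r\theta)\,d\theta\ge e^{-\tau(\ell-r+c+o(1))}.
\]
Thus the probability measure on $S^2$ proportional to $v(x+r\theta)\,d\theta$ gives mass $1-o(1)$ to the cap $|\theta-e|<1/4$. By \eqref{mean}, its barycenter is $(1+o(1))\nabla v(x)/(\tau v(x))$. Hence $\partial_\nu v/(\tau v)\ge5/8-o(1)$, uniformly in $x$.
\end{proof}

\subsection{Completion of the proof}

Let $T>2\ell$. Then the error term in \eqref{bdry} is exponentially smaller than $e^{-2\tau\ell}$.

Suppose that $S=B_\omega$ and $\G_\omega=\emptyset$. The only point of $\overline{B_\omega}$ on $\partial B$ is $p+\eta\omega$. So by Lemma \ref{paths}(i), the distance in $\overline\Omega$ from $\overline S$ to $\overline D$ exceeds $\ell$. Hence $\Phi_B+\Phi_S\ge2\ell+c$ on $\partial D$ for some $c>0$, and \eqref{upper} gives the first assertion of (ii).

In the remaining cases, write $\K_S=\K$ if $S=B$, and $\K_S=\K_\omega$ if $S=B_\omega$. Then $2\K_S$ is the minimum of $K(\gamma)+K(\tilde\gamma)$ over pairs of shortest paths with a common end point and with $\tilde\gamma(0)\in\overline S$. We claim that
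\begin{equation}\label{minphi}
\liminf_{\tau\to\infty}\frac1h\Big(\min_{\partial D}(\Phi_B+\Phi_S)-2\ell\Big)\ge2\mu\K_S-2\epsilon\ell .
\end{equation}
Consider a sequence of $\tau$ along which this quotient is bounded above. By \eqref{crude}, both $\Phi_B$ and $\Phi_S$ equal $\ell+O(h)$ at a minimum point. Choose two paths to that point which realize these values up to $h^2$, and apply Lemma \ref{optical} to each. Their limits form a pair as above, which proves \eqref{minphi}. Since $\epsilon$ is arbitrary, \eqref{bdry}, \eqref{upper} and \eqref{minphi} give the upper bounds in \eqref{lawB} and \eqref{lawomega}.

For the lower bounds, take a minimizing pair $\gamma,\tilde\gamma$, with common end point $x_0$. Let $E$ be as in Lemma \ref{sign}. On $\partial D\setminus E$ we have $d_B\ge\ell+c$ for some $c>0$. By \eqref{upper} and \eqref{crude}, this set contributes $O(e^{-(2\ell+c')\tau})$ to \eqref{bdry}, with $c'>0$. On $E$ the integrand is nonnegative, and Proposition \ref{lower} gives
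\[
\int_Ew_g\,\partial_\nu v\,dS\ge\frac\tau2\int_{\partial D\cap B(x_0,1/\tau)}w_gv\,dS
\ge\exp\big(-2\tau\ell-2\mu\K_S\tau^{1/3}-o(\tau^{1/3})\big).
\]
This completes the proof of Theorem \ref{law}.\hfill$\Box$

\section{Proof of Theorem \ref{locate}}

We use Hartman's theorem \cite{Ha}: a geodesic on a $C^2$ surface in $\R^3$ is determined by its initial point and direction. For a $C^3$ surface this is the usual uniqueness theorem for ordinary differential equations.

Let $\gamma\in\G_\omega$. Its contact set $Z$ is empty, a point or an interval. Indeed, a gap in $Z$ would give a segment in $\Omega$ with both ends on $\Sigma$, contrary to convexity. On $Z$ the acceleration is normal to $\Sigma$, so this part of $\gamma$ is a geodesic of $\Sigma$. Once $\int_0^s|\gamma''|^{2/3}$ has reached $K(\gamma)$, the path is straight. Therefore
\begin{equation}\label{shape}
\gamma=c_{\omega,K(\gamma)}\quad\text{on }[0,\ell].
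\end{equation}

For a curve made of a segment, a geodesic arc and a segment, let $t(\gamma)$ be the first time after which it is straight. Hartman's theorem gives the following fact.
\begin{quote}
$(*)$ If two such curves have the same initial point and velocity, and $t(\gamma_1)\le t(\gamma_2)$, then they coincide on $[0,t(\gamma_1)]$.
\end{quote}

We show next that only one shortest path ends at a given $x\in\Lambda$. Take two of them, reverse them, and prolong them to $p$. Both now start at $x$ with velocity $\nu(x)$ and have length $\ell+\eta$. By $(*)$ they coincide up to a time from which one of them runs straight to $p$. The other has the same remaining length, so it is the same segment.

It follows that $\K_\omega=\min_{\G_\omega}K$. Apply \eqref{shape} to a minimizer. This shows that $c_{\omega,\K_\omega}$ is a shortest path, so $x(\omega)\in\Lambda$, and Lemma \ref{paths}(i) gives the normal. Applying \eqref{shape} to an arbitrary shortest path gives the second assertion.

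Finally, let $D$ be convex, and let $\gamma_1,\gamma_2\in\G_\omega$ with $t_1=t(\gamma_1)\le t(\gamma_2)$. Put $e=\gamma_1'(\ell)=-\nu(\gamma_1(\ell))$. By the convexity of $D$, we have $(\gamma_2(\ell)-\gamma_1(\ell))\cdot e\ge0$. Together with $(*)$, this gives
\[
\int_{t_1}^\ell\gamma_2'\cdot e\,ds=(\gamma_2(\ell)-\gamma_1(t_1))\cdot e\ge\ell-t_1 .
\]
Thus $\gamma_2'=e$ on $[t_1,\ell]$, and $\gamma_1=\gamma_2$. Each $\G_\omega$ with $\omega\in\Theta$ is therefore a single path, and $\Lambda=\{x(\omega):\omega\in\Theta\}$.\hfill$\Box$

\section{Proof of Theorem \ref{sharp}}

\subsection{A perturbation lemma}

\begin{lemma}\label{perturb}
Let $D_*$ be an obstacle whose closure is diffeomorphic to a closed ball. Suppose that exactly one shortest path $\gamma_0$ from $B$ to $D_*$ ends at $x_0$. Suppose that there are shortest paths $\gamma_k$, near each of which $\Sigma$ is $C^2$, with end points $x_k\ne x_0$ such that
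\[
x_k\to x_0,\qquad b_k:=K(\gamma_0)-K(\gamma_k)>0 .
\]
Then, given numbers $R_k$, there are $\tau_k\ge\max\{k,R_k\}$ and a smooth obstacle $D\subset D_*$ whose only shortest path is $\gamma_0$, such that
\begin{equation}\label{excess}
\log I_B(\tau_k;T)\ge-2\tau_k\ell-2\mu K(\gamma_0)\tau_k^{1/3}+\mu b_k\tau_k^{1/3}
\end{equation}
for each $T>2\ell$ and all large $k$.
\end{lemma}

\begin{proof}
Let $U_k=D_*\cap B(x_k,|x_k-x_0|/2)$. Proposition \ref{lower}, applied to $v$ and $\gamma_k$, gives
\[
\log J(\tau;U_k)\ge-2\tau\ell-2\mu K(\gamma_k)\tau^{1/3}-o(\tau^{1/3}).
\]
So we can choose $\tau_k$ such that $J(\tau_k;U_k)\ge4e^{P_k}$, where $P_k$ is the right-hand side of \eqref{excess}.

Write $D_*=\{\phi>0\}$, where $\phi$ is smooth, $\nabla\phi\ne0$ on $\partial D_*$, and $\phi=-1$ far away. Choose $\epsilon_k>0$ such that $J(\tau_k;U_k\cap\{\phi>\epsilon_k\})\ge2e^{P_k}$. There is a smooth function $\zeta$, as small in $C^1$ as we wish, with
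\[
\zeta(x_0)=0,\qquad\zeta>0\ \text{ elsewhere},\qquad\zeta\le\epsilon_k\ \text{ on }U_k .
\]
To construct it, sum a locally finite partition of unity on $\R^3\setminus\{x_0\}$ with sufficiently small positive coefficients. This is possible because each compact subset of $\R^3\setminus\{x_0\}$ meets only finitely many $U_k$.

Let $D=\{\phi>\zeta\}$. This is a smooth domain with $x_0\in\partial D$ and $\overline D\setminus\{x_0\}\subset D_*$. Since $d_B\ge\ell$ on the open set $D_*$, we have $d_B>\ell$ there. So $\gamma_0$ is the only shortest path to $D$. Finally, $J(\tau_k;D)\ge2e^{P_k}$, and \eqref{IJ} gives \eqref{excess}.
\end{proof}

\subsection{On Theorem \ref{sharp}(i)}

Let $r$ be the radius, $\vartheta$ the polar angle measured from $p$, and $\theta$ the azimuth. Put $x_0=(1,0,-1)$. Let $d_0$ denote the function $d_B$ for the unit ball.

For $x$ near $x_0$, the shortest path from $B$ to $x$ is unique and lies in a meridian half-plane. It creeps along the sphere from $\vartheta=\pi/3$ through the angle $\beta=\vartheta(x)-\pi/3-\arccos(1/r)$. Thus $K=\beta$ for this path, and
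\[
d_0=\sqrt3-\eta+\beta+\sqrt{r^2-1}.
\]
The functions $d_0,\beta,\theta$ are smooth coordinates near $x_0$. Put $\ell=d_0(x_0)$, and let $\gamma_0$ be the path to $x_0$, so that $K(\gamma_0)=\pi/6$.

Take a small smooth domain $D_*\subset\{d_0>\ell\}$ which coincides with $\{d_0>\ell\}$ near $x_0$. Take $x_k\to x_0$ with $d_0(x_k)=\ell$ and $\beta(x_k)<\pi/6$. Choose $R_k$ so that $k\varepsilon(\tau)\le b_k$ for $\tau\ge R_k$. By Lemma \ref{perturb}, the remainder in \eqref{lawB} is at least $\mu k\varepsilon(\tau_k)\tau_k^{1/3}$ at $\tau=\tau_k$. This proves (i).

\subsection{On Theorem \ref{sharp}(ii)}

We cut thin corrugated grooves into the unit ball. Let $\theta_k=2^{-k}$ and $\epsilon_k=2^{-k^2}$ for $k\ge k_0$. Fix $\chi\in C_0^\infty(]\pi/3,\pi/2[)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Fix an even function $\chi_1\in C_0^\infty(]-1/4,1/4[)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[-1/8,1/8]$. Define $D_0$ by
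\[
r<1-c\sum_{k\ge k_0}\epsilon_k^2\,\chi_1\Big(\frac{\theta-\theta_k}{\epsilon_k}\Big)\chi(\vartheta)\Big(1-\cos\frac\vartheta{\epsilon_k}\Big).
\]
The terms have disjoint supports and uniformly bounded second derivatives. So $\Sigma$ is $C^{1,1}$, it is smooth away from the meridian $\theta=0$, and $D_0$ is convex if $c>0$ is small.

Let $\Pi(x)=(\sqrt{x_1^2+x_2^2},x_3)$, and let $Q_k$ be the section of $D_0$ in the half-plane $\theta=\theta_k$. The curved boundary of $Q_k$ has curvature
\[
1+c\chi(\vartheta)\cos(\vartheta/\epsilon_k)+O(\epsilon_k).
\]
For $x$ near $x_0$, the shortest planar path from $\Pi(B)$ to $\Pi(x)$ around $Q_k$ has length $d_0(x)-\lambda_k$. Here $0\le\lambda_k\le C\epsilon_k^2$, and $\lambda_k$ does not depend on $x$. The function
\[
\Gamma(\theta)=\sum_k\lambda_k\,\chi_1\big((\theta-\theta_k)/\theta_k\big)
\]
is $C^\infty$, because $\lambda_k$ decays faster than every power of $\theta_k$. It vanishes at $0$ and equals $\lambda_k$ on the sector $|\theta-\theta_k|\le\theta_k/8$.

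We claim that, for large $k_0$ and $x$ near $x_0$,
\begin{equation}\label{groove}
d_B(x)\ge d_0(x)-\Gamma(\theta(x)),
\end{equation}
and that $\gamma_0$ is still the only shortest path to $x_0$.

Let $\sigma$ be a shortest path to $x$, and let $|\sigma|\le d_0(x)$ be its length. If $\sigma$ avoids the open unit ball, it is the old path, and the claim holds. Otherwise, let $k$ be the least index of a groove which $\sigma$ enters. Then $\Pi\sigma$ avoids the disc of radius $1-2c\epsilon_k^2$, so $|\Pi\sigma|\ge d_0(x)-C\epsilon_k^2$.

By compactness, $\sigma$ is uniformly close to $\gamma_0$ when $k_0$ is large and $x$ is near $x_0$. Hence $\sigma$ stays at distance at least $1/2$ from the axis after its first entry into a groove. If this part of $\sigma$ had a point outside the $k$-th sector, its azimuthal motion would give
\[
|\sigma|^2\ge|\Pi\sigma|^2+c'\theta_k^2>d_0(x)^2,
\]
which is impossible. So $\sigma$ enters only the $k$-th groove and ends in the $k$-th sector. Then $\Pi\sigma$ avoids $Q_k$, and $|\sigma|\ge d_0(x)-\lambda_k$. This proves \eqref{groove}. The point $x_0$ lies in none of the sectors, so the last case does not occur for it.

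Take a small smooth domain $D_*\subset\{d_0>\ell+\Gamma\}$ which coincides with this set near $x_0$. By \eqref{groove}, $d_B\ge\ell$ on $D_*$. Let $x_k$ be the point with $d_0=\ell+\lambda_k$, $\beta=\pi/6$ and $\theta=\theta_k$. The planar path $\gamma_k$ to $x_k$ along the $k$-th groove has length $\ell$, so it is a shortest path to $D_*$. By the formula for the curvature,
\[
K(\gamma_0)-K(\gamma_k)\longrightarrow\int_{\pi/3}^{\pi/2}\Big(1-\frac1{2\pi}\int_0^{2\pi}(1+c\chi(\vartheta)\cos t)^{2/3}dt\Big)d\vartheta .
\]
This limit is positive, since the power $2/3$ is strictly concave. Lemma \ref{perturb} now gives an obstacle $D$ with $\K=K(\gamma_0)$ for which \eqref{excess} contradicts \eqref{lawB}.\hfill$\Box$

\section{Appendix}

\subsection{Proof of Lemma \ref{paths}}

(i) Write $t_-=\max\{-t,0\}$. Near $\overline\Omega$, the nearest point map onto $\overline\Omega$ is $x\mapsto x+\varrho_-N$. It increases speeds by a factor at most $1+C\varrho_-$. Apply it to $\gamma+t\zeta$, where $\zeta\in C_0^\infty(]0,\ell[;\R^3)$. By minimality,
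\[
\ell\le\int_0^\ell\big(1+C\varrho_-(\gamma+t\zeta)\big)|\gamma'+t\zeta'|\,ds .
\]
Differentiating at $t=0+$, we get
\[
-\int_0^\ell\gamma'\cdot\zeta'\,ds\le C\int_Z(\zeta\cdot N(\gamma))_-\,ds .
\]
Hence $\gamma''\in L^\infty$, and for a.e. $s$ we have $\gamma''\cdot e\le C1_Z(e\cdot N(\gamma))_-$ for all vectors $e$. This means that $\gamma''=-\lambda1_ZN(\gamma)$ with $0\le\lambda\le C$.

The function $\varrho\circ\gamma$ has a minimum at each point of $Z$. So $N\cdot\gamma'=0$ on $Z$, and $0=(\varrho\circ\gamma)''=q-\lambda$ a.e. on $Z$. Short initial and final segments of $\gamma$ realize the Euclidean distances to $B$ and to $D$. This gives the conditions at the ends.

(ii) On each component of $[0,\ell]\setminus Z$ we have $q=(N(\gamma)\cdot\gamma')'$, and $N(\gamma)\cdot\gamma'$ vanishes at both ends. This proves the first statement.

Let $s\in Z$ with $q(s)>0$. On a gap of $Z$ close to $s$, the function $\varrho\circ\gamma$ would be positive and convex with zero end values, which is impossible. So near $s$ the set $Z$ is a point or an interval. Hence almost every point of $Z\cap\{q>0\}$ is interior to $Z$.

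(iii) Compactness follows from the uniform bound for $\gamma''$. Let $\gamma_j\to\gamma$ in $\G$. Then $q_j\to q$ uniformly, and each $s\notin Z$ lies outside $Z_j$ for large $j$. So $\limsup|\gamma_j''|\le|\gamma''|$ a.e. By (i) and (ii),
\[
\int_0^\ell|\gamma_j''|\,ds=\int_0^\ell q_j\,ds\longrightarrow\int_0^\ell q\,ds=\int_0^\ell|\gamma''|\,ds .
\]
Hence $|\gamma_j''|\to|\gamma''|$ in $L^1$, and $K(\gamma_j)\to K(\gamma)$.

(iv) Suppose that two shortest paths pass through $x\in\Sigma$. Both do so at time $d_B(x)$. The first part of one followed by the second part of the other is again a shortest path, so it is $C^1$. The two paths therefore have the same velocity $e(x)$ at $x$. By (iii) the graph of $e$ is compact, so $e$ is continuous on a closed subset of $\Sigma$. Let $\kappa$ be a continuous nonnegative extension of $(e\cdot DN\,e)_+$ to $\Sigma$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

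If $D\ne\emptyset$ and $T>2\ell$, the limits follow from \eqref{lawB} and Proposition \ref{lower}. Otherwise the data are those for $D=\emptyset$, so \eqref{bdry} gives $I_B=O(\tau^{-1}e^{-\tau T})$. By \eqref{IJ}, the same bound holds for $J$.

Let $x\in D$ and $y\in B$. In case (a), replace the part of the segment $[x,y]$ inside the ball by the shorter great circle arc. This gives a path in $\Omega$ of length at most $\frac\pi2|x-y|$. Small sets $B$ and $D$ near antipodal points of a ball $D_0$ show that $\pi/2$ is the best constant.

In case (b), the half-spaces $\{z:(z-x)\cdot\nu_x\ge0\}$ and $\{z:(z-y)\cdot\nu_y\ge0\}$ lie in $\Omega$. If one of them contains both points, use the segment. Otherwise $x$ and $y$ lie on the two faces of the wedge complementary to their union. Let $s$ and $t$ be their distances from the edge, and let $c$ be their offset along it. Unfolding the faces gives a path in $\Omega$ of length $\sqrt{(s+t)^2+c^2}$, while
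\[
|x-y|^2=s^2+t^2+2st\,\nu_x\cdot\nu_y+c^2\ge\frac{1+\alpha}2\big((s+t)^2+c^2\big).
\]
Equality holds when $s=t$, $c=0$ and $\nu_x\cdot\nu_y=\alpha$. Taking for $D_0$ a large piece of such a wedge with slightly rounded edges, and small sets $B$ and $D$ near the two faces, shows that the constant is the best possible.\hfill$\Box$

\end{document}
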